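# Three-rotor coincidence sequences: a sharp energy threshold and forbidden words in the band of global chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnaswami and Rameshan encoded trajectories of the three-rotor problem by their successive rotor coincidences. They conjectured that in the band of global chaos, $5.33g\lesssim E\lesssim5.6g$, the only restriction on pair coincidences is that a symbol cannot repeat. This would give the word-complexity $C_n=3\times2^{n-1}$ and entropy $\log2$. We prove that symbols indeed cannot repeat when $E\ge5g$, but that the conjectured formula fails at every energy in $[5.33g,5.6g]$. More precisely, there is a sharp threshold $E_*$, with $5.31g\le E_*<5.33g$, above which symmetric nonrotating choreographies cease to exist. For $5g\le E\le E_*$, every repetition-free sequence is realized and the formula is exact. For $E>E_*$, long words $123123\cdots$ are forbidden and the entropy is strictly less than $\log2$. Exponential growth nevertheless survives: throughout the band, there are trajectories whose sequences have entropy at least the logarithm of the golden ratio. The proofs use no numerical integration.

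## 1 Introduction

A basic problem of symbolic dynamics is to decide which symbol sequences are realized by trajectories. Hadamard [1] solved it for geodesics on negatively curved surfaces. In the planar three-body problem, Montgomery [2] used the Jacobi–Maupertuis metric to realize repetition-free syzygy sequences for the inverse-square potential, and Moeckel and Montgomery [3] realized all reduced syzygy sequences for the Newtonian potential. On a torus, the curvature cannot be negative everywhere. However, Denvir and MacKay [4] showed that a contractible closed geodesic acts as an obstacle and forces chaos. Related criteria appear in [5, 6]. The opposite phenomenon, in which words disappear as a parameter is varied, is known as pruning [7, 8].

The three-rotor problem was studied by Krishnaswami and Senapati [9, 10], who found numerical evidence for a band of global chaos at relative energies $5.33g\lesssim E\lesssim5.6g$. They also observed that a family of nonrotating choreographies ends near the lower edge of this band (see also [11]).

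Recently, Krishnaswami and Rameshan [12] assigned to each trajectory its sequence of coincidences. The symbols 1, 2 and 3 record meetings of the pairs 2-3, 3-1 and 1-2, while 0 records a triple coincidence. In the limit of infinite energy, they obtained the word-complexity $C_n=n+3$ for quasiperiodic orbits starting at a triple coincidence. For generic trajectories in the chaotic band, they conjectured that there are no zeros, no repeated symbols and no other restrictions, so that
$$C_n=3\times2^{n-1}.\tag{1}$$
Their data at $E=5.5g$ agree with (1) for $n\le6$. The shortfall at $n=7$ and $8$ was tentatively attributed to the finite length of the sequence. In this paper we settle the conjecture and determine the energies $E\ge5g$ at which (1) holds.

**Setup.** We use units in which the rotor mass, the radius and the coupling $g$ equal one. In the center of mass frame, the rotor angles lift to a point $\theta$ of the plane $\theta_1+\theta_2+\theta_3=0$. The equation of motion is $\ddot\theta=-\nabla V$, and the relative energy is
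$$E=\tfrac12|\dot\theta|^2+V,\qquad V=\sum_{i<j}\,[1-\cos(\theta_i-\theta_j)]\le\tfrac92 .$$
Throughout, $E\ge5$. Thus the kinetic energy $W=E-V$ never vanishes, and trajectories are reparametrized geodesics of the Jacobi–Maupertuis (JM) metric $W|d\theta|^2$.

A word in the letters 1, 2, 3 is *allowed* at energy $E$ if it records successive coincidences of some trajectory of that energy. Let $C_n(E)$ be the number of allowed $n$-words, and put $h(E)=\lim n^{-1}\log C_n(E)$. These bound from above the word-complexity and entropy of every trajectory without triple coincidences. Almost all trajectories are of this kind, since the states with a triple coincidence form only a circle in the three-dimensional energy surface.

### 1.1 Organization and summary of results

**Theorem.** *There is a number $E_*$ with $5.31\le E_*<5.33$ such that the following hold.*

**(a)** *For $E\ge5$, the words 11, 22 and 33 are forbidden.*

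**(b)** *For $5\le E\le E_*$, every bi-infinite repetition-free sequence in 1, 2, 3 is the coincidence sequence of a trajectory of energy $E$. In particular, $C_n(E)=3\times2^{n-1}$ for all $n$.*

**(c)** *For $E>E_*$, the word $(123)^k$ is forbidden for large $k$. Moreover, $C_n(E)<3\times2^{n-1}$ for all large $n$, and $h(E)<\log2$. The length of the forbidden word and the entropy gap can be chosen uniformly on compact subsets of $(E_*,\infty)$, such as $[5.33,5.6]$. As $E\downarrow E_*$, $h(E)\to\log2$.*

**(d)** *For $5\le E\le5.6$, every bi-infinite repetition-free sequence containing no word $abca$, with $a,b,c$ distinct, is realized. Hence $C_n(E)\ge6\,\mathrm{Fib}_n$ for $n\ge2$, where $\mathrm{Fib}_n$ are the Fibonacci numbers with $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.*

In the band of global chaos we therefore have
$$\log\frac{1+\sqrt5}{2}\le h(E)<\log2\qquad(5.33\le E\le5.6).$$

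In §2, we interpret coincidences as wall crossings in a triangular tiling. Part (a) is proved in §3 by a comparison argument. In §4, we construct a shrinking family of curvilinear hexagons, and use it with an explicit test function to define and locate $E_*$. The same hexagons give the forbidden words of (c) in §5. In §6, sequences are realized by shortest paths in convex channels, which gives (b), (d) and the limit in (c). The idea of using a contractible closed geodesic as an obstacle, on which §6.2 rests, is that of [4]. We close with a discussion in §7.

## 2 Coincidences as wall crossings

**Walls, cells and vertices.** The lines $\theta_i-\theta_j\in2\pi\mathbb Z$ are called *walls*. They divide the plane into equilateral triangular *cells*, whose vertices are the triple coincidences. Each cell has one side with each of the labels 1, 2, 3.

The potential is invariant under all symmetries of this tiling, including reflections in walls and in medians of cells. By uniqueness of solutions, a trajectory tangent to one of these mirror lines runs along the whole line. Any other trajectory crosses such lines transversally.

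Let G be the vertex $\theta=0$. The six cell sides issuing from it are its *spokes*. We will use two regular hexagons centered at G:
$$S=\{|\theta_i-\theta_j|\le2\pi\ \text{for all }i,j\},\qquad H=\{|\theta_j|\le2\pi/3\ \text{for all }j\}.$$
The hexagon $S$ is the union of the six cells at G. The smaller hexagon $H$ consists of the points for which G is a nearest vertex.

**Coordinates adapted to a wall.** Put $\theta=(x/3+u,\ x/3-u,\ -2x/3)$. Up to a common factor, $(x/\sqrt3,u)$ are Cartesian coordinates. We have
$$W=\dot u^2+\tfrac13\dot x^2=E-3+\cos2u+2\cos u\cos x,\tag{2}$$
$$\ddot u=-\sin u\,(\cos x+2\cos u),\qquad \ddot x=-3\cos u\sin x.\tag{3}$$
The walls through G are $u=0$ and $u=\pm x$. By symmetry, any cell with a chosen side may be taken to be
$$0<u<\min(x,\,2\pi-x),\tag{4}$$
with the chosen side on $u=0$.

**Steps and winding.** In a repetition-free word, each *step* $s_{i+1}-s_i$ equals $\pm1$ modulo 3. Any two cells are related by a translation or a half-turn, so their sides carry the labels in the same cyclic order. The sign of a step therefore tells us whether the vertex shared by the entry and exit sides lies to the left or to the right of the trajectory. Consequently, $N$ equal consecutive steps, as in $123123\cdots$, mean that the trajectory crosses $N+1$ consecutive spokes of a single vertex.

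## 3 Symbols cannot repeat

We prove part (a). A repeated symbol corresponds to an arc of a trajectory in the cell (4) that begins and ends on the open side $u=0$, $0<x<2\pi$. Along this arc, consider
$$y=\tan(u/2)\qquad\text{and}\qquad w=\sin(x/2)\,e^{-(\cos x)/12}.$$
The ratio $y/w$ vanishes at both ends and is positive in between. At its maximum,
$$\dot y/y=\dot w/w\qquad\text{and}\qquad \Lambda:=\ddot y/y-\ddot w/w\le0.\tag{5}$$
We will show that in fact $\Lambda>0$.

Write $c=\cos u$ and $d=-\cos x$. In the cell, $|c|<1$ and $-c<d\le1$. Since $E\ge5$, (2) gives $W\ge1+2c^2-2cd$. Differentiating with respect to $u$ and $x$, we find
$$\frac{y'}{y}=\frac1{\sin u},\qquad\frac{y''}{y}=\frac1{1+c},\qquad\frac{w'}{w}=\frac{(7+d)\sin x}{12(1+d)},\qquad\frac{w''}{w}=-\frac\mu3,$$
where $\mu=(1+d)(23+d)/48\in(0,1]$. It follows from (2) and (3) that
$$\Lambda=J+d-\frac c4(1+6d+d^2),\qquad J=\mu W-\Big(\mu-\frac1{1+c}\Big)\dot u^2.\tag{6}$$

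**The case $d\ge0$.** Since $\mu\le1$, we have $J\ge\mu W-\mu c\,\dot u^2/(1+c)$. The first condition in (5) reads $\dot u=\sin u\,(w'/w)\,\dot x$. Using $\dot x^2\le3W$, we get for $c>0$
$$\frac{\mu c\,\dot u^2}{1+c}\le c(1-c)(1-d)\frac{(23+d)(7+d)^2}{2304}\,W\le\frac{1-d}{6}\,W.$$
The final bound is trivially true for $c\le0$ as well. Moreover, $\mu=1-(1-d)(25+d)/48\ge1-\frac{13}{24}(1-d)$. Hence
$$J\ge\big[1-\tfrac{17}{24}(1-d)\big]W\ge\tfrac14(1+3d)W.$$
Substituting in (6),
$$4\Lambda\ge2(1+3d)\,c^2-(1+d)(1+7d)\,c+(1+7d).$$
This quadratic in $c$ has discriminant $(1+7d)(d-1)(7d^2+22d+7)$, which is negative for $0\le d<1$. For $d=1$, the quadratic equals $8(1-c)^2>0$. Thus $\Lambda>0$.

**The case $d<0$.** Put $b=-d$, so that $0<b<c<1$. Now $\mu<\frac12<1/(1+c)$, whence
$$J\ge\mu W\ge\tfrac{11}{24}(1-b)(1+4b^2).$$
The other terms of $\Lambda$ add up to $-b(1-c)-\frac c4(1-b)^2\ge-\frac14(1-b)(1+3b)$. Therefore
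$$24\Lambda\ge(1-b)(5-18b+44b^2)>0.$$

Both cases contradict (5), which proves (a). ∎

## 4 Choreographies and the threshold energy

### 4.1 A family of curvilinear hexagons

The twelve symmetries that fix G carry the triangle $0\le3u\le x\le\pi$ onto a tiling of $H$. For $0<\xi\le\pi$, launch a trajectory of energy $E$ from $(x,u)=(\xi,0)$, with $\dot x=0$ and $\dot u>0$.

**The trajectory reaches the median $x=3u$.** While it is in the triangle, $\ddot x\le0$, so $\dot x\le0$ and $x\le\xi$. Then (3) gives $\frac{d}{dt}(\dot x^2/3)\le2\frac{d}{dt}\cos x$, and so
$$\dot x^2/3\le2(\cos x-\cos\xi)\le2(1+\cos x).\tag{7}$$
Using (2), $E\ge5$ and $\cos x\le\cos3u$, we obtain
$$\dot u^2\ge\cos2u-2(1-\cos u)\cos3u.$$
The right side is positive on $[0,\pi/3]$:

- For $u\le\pi/6$, it is at least $\frac12-(2-\sqrt3)$.
- For $\pi/6<u\le\pi/4$, we have $\cos2u\ge0>\cos3u$.
- For $\pi/4\le u\le\pi/3$, we have $-\cos2u\le1-\cos u$ and $-2\cos3u\ge\sqrt2$.

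Thus $\dot u$ has a positive lower bound, independent of $\xi$ and $E$. The trajectory reaches the median transversally, at a point other than G, and the resulting arc depends continuously on $(\xi,E)$.

For $\xi=\pi$, the arc runs along $x=\pi$. For $\xi<\pi$, it has strictly positive Euclidean curvature, since $\dot x\le0$, $\ddot u\le0$, $\dot u>0$ and $\ddot x<0$ imply $\dot x\ddot u-\dot u\ddot x>0$.

**Hexagons and ovals.** The twelve images of the arc form a simple closed curve $P_\xi\subset(\xi/\pi)H$, with $P_\pi=\partial H$. Since the arc meets the wall orthogonally, $P_\xi$ consists of six trajectory segments joined on the medians.

Let $f(\xi,E)$ be the value of $\dot x+\dot u$ at the end of the arc. There $x\dot x/3+u\dot u=uf$, so $f$ has the sign of the radial velocity. Two cases will matter.

- If $f>0$, then $P_\xi$ is a convex curve with six corners, each of interior angle less than $\pi$.
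- If $f=0$, then $P_\xi$ is a smooth convex periodic orbit, which we call an *oval*. A cyclic permutation of the rotors shifts it by a third of its period. It is therefore a nonrotating choreography, with sequence $\cdots123123\cdots$ or its reverse.

Clearly $f(\pi,E)>0$, so ovals lie in the interior of $H$. By (7), $\dot x^2\le3\xi^2$. Hence there is $\xi_0>0$ such that $f>0$ for all $\xi\le\xi_0$ and $E\ge5$. Since $f$ is continuous, the set
$$\mathcal E=\{E\ge5:\ \text{there is an oval of energy }E\}$$
is closed. If $E\notin\mathcal E$, then $f(\xi,E)>0$ for every $\xi$.

**Lemma 1 (first contact).** *Let $E\notin\mathcal E$, and let $K$ be a compact subset of the interior of $H$ containing a point other than G. Then, for some $0<\xi<\pi$, $K$ lies in the closed convex region bounded by $P_\xi$ and meets $P_\xi$.*

*Proof.* The set $K$ is strictly inside $P_\xi$ for $\xi$ near $\pi$, but not for small $\xi$. Decrease $\xi$ from $\pi$ until strict inclusion first fails, and use the continuity of $P_\xi$. ∎

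**Lemma 2.** *If $E'\in\mathcal E$ and $5\le E<E'$, then $E\in\mathcal E$.*

*Proof.* Suppose not, and apply Lemma 1 at energy $E$ to an oval $K$ of energy $E'$. Since $K$ is smooth, the contact is not at a corner. So $K$ is tangent to $P_\xi$ from inside, and its Euclidean curvature there is at least that of $P_\xi$, which is positive. But each curvature equals the normal force divided by $|\dot\theta|^2$. The normal forces agree and the oval has the greater speed, a contradiction. ∎

### 4.2 A test function

To locate the upper end of $\mathcal E$, we compare trajectories with the level curves of an explicit function. Write
$$z=\sum_je^{i\theta_j}=p+iq,\qquad Q=q^2,\qquad\rho=3-p,\qquad a=3\rho(1+p),\qquad\epsilon=2E-9.$$
Since $V=(9-|z|^2)/2$, we have
$$\ddot\theta=\tfrac12\nabla(p^2+Q)\qquad\text{and}\qquad v^2:=|\dot\theta|^2=\epsilon+p^2+Q.$$

**Range of $p$ and $Q$ on $H$.** Both functions are invariant under the symmetries fixing G. So we may assume $0\le u\le\sigma\le\pi/3$, where $\sigma=x/3$. Then
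$$p=2\cos\sigma\cos u+\cos2\sigma,\qquad q=2\sin\sigma\,(\cos u-\cos\sigma).$$
As $u$ increases from $0$ to $\sigma$, both $p$ and $q\ge0$ decrease, and $p\ge1+2\cos2\sigma\ge0$. At $u=0$, with $\gamma=\cos\sigma\in[\frac12,1]$, we have $Q=4(1-\gamma)^3(1+\gamma)$ and $\rho=2(1-\gamma)(2+\gamma)$. Both $Q$ and $Q/\rho^3=(1+\gamma)/[2(2+\gamma)^3]$ are largest at $\gamma=\frac12$. Hence
$$0\le p\le3,\qquad Q\le\tfrac34,\qquad Q\le0.048\,\rho^3\qquad\text{on }H.\tag{8}$$
Also, $p=3$ only at G, and $p\le\frac12$ on $\partial H$.

**Second derivative along a tangent trajectory.** On the plane $\sum\theta_j=0$, we have
$$|\nabla p|^2=\sum\sin^2\theta_j-\frac{q^2}3,\qquad|\nabla q|^2=\sum\cos^2\theta_j-\frac{p^2}3,\qquad\nabla p\cdot\nabla q=\frac{pq}3-\sum\sin\theta_j\cos\theta_j.$$
Moreover, $\sum e^{2i\theta_j}=z^2-2\bar z$ and $\nabla^2z=-\frac23z$. These give
$$6|\nabla p|^2=a+Q,\qquad6\nabla p\cdot\nabla Q=-(12+8p)Q,\qquad6|\nabla Q|^2=4Q(\rho^2-3Q),$$
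$$6\nabla^2p=-4p,\qquad6\nabla^2Q=2\rho^2-14Q.$$

Our test function is
$$F=p-\kappa Q\qquad\text{with}\qquad\kappa=0.068.$$
Define $X$, $Y$, $\Gamma$ and $Z$ by
$$\begin{aligned}
X&=6\nabla F\cdot\nabla p=a+Q+\kappa(12+8p)Q,\\
Y&=6+4p+2\kappa\rho^2-6\kappa Q,\qquad\text{so that}\quad6\nabla F\cdot\nabla Q=-2QY,\\
\Gamma&=6|\nabla F|^2=X+2\kappa QY=a+Q\,(1+24\kappa+16\kappa p+4\kappa^2\rho^2-12\kappa^2Q),\\
Z&=\kappa\,\partial_p\Gamma+\partial_Q\Gamma=1+30\kappa+10\kappa p+4\kappa^2\rho^2-8\kappa^2(1+\kappa\rho)Q.
\end{aligned}$$
On $H\setminus\{\mathrm G\}$, we have $Y>0$ and $\Gamma\ge a>0$.

Let $\mathbf n$ and $\mathbf t$ be the unit normal and tangent to a level curve of $F$. Then
$$6\,\mathrm{Hess}F(\mathbf n,\mathbf n)=\frac{6\nabla F\cdot\nabla\Gamma}{2\Gamma}=\frac{\partial_p\Gamma}{2}-\frac{QYZ}{\Gamma},$$
and $\mathrm{Hess}F(\mathbf t,\mathbf t)=\nabla^2F-\mathrm{Hess}F(\mathbf n,\mathbf n)$. At an instant when $\dot F=0$, we have $\ddot F=v^2\,\mathrm{Hess}F(\mathbf t,\mathbf t)+\nabla F\cdot\ddot\theta$. Thus $\ddot F=-\Psi/6$, where
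$$\Psi=v^2\Big[3+p+2\kappa\rho^2-Q\Big(6\kappa+4\kappa^2\rho+\frac{YZ}\Gamma\Big)\Big]-pX+QY.$$
Collecting terms and inserting the value of $\kappa$,
$$\Psi=\Psi_0+Q\,\Psi_1,\qquad\Psi_1=R-\frac{YB}{\Gamma},\tag{9}$$
where
$$\begin{aligned}
\Psi_0&=(\epsilon+p^2)(4.224+0.184p+0.136p^2)-pa,\\
R&=4.224-1.632p-0.408p^2-v^2(0.408+0.018496\rho),\\
B&=v^2Z-\Gamma=B_0+Q\,[\,6\kappa(1-p)+12\kappa^2Q-8\kappa^2(1+\kappa\rho)v^2\,],\\
B_0&=(\epsilon+p^2)(3.206464+0.569024p+0.018496p^2)-a.
\end{aligned}$$
These decimal coefficients are exact. Note that $B_0$ is a convex function of $p\ge0$.

### 4.3 The sign of $\Psi$ at two energies

**Lemma 3.** *For $E=5.33$, $\Psi>0$ on $H\setminus\{\mathrm G\}$.*

*Proof.* Here $\epsilon=1.66$. With $\tau=p-1.1\ge-1.1$,
$$\Psi_0=0.0090552+0.176896\,\tau+9.94432\,\tau^2+3.7824\,\tau^3+0.136\,\tau^4.\tag{10}$$
This is at least $0.009-0.177|\tau|+5.7\tau^2$, which has negative discriminant. So $\Psi_0>0$.

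Since $12Q\le8v^2$, we have $B\le B_0+0.408(1-p)Q$. We also note that
$$B_0(0)<-3.6,\qquad B_0(1)<-1.9,\qquad B_0(1.17)<-0.108,\qquad B_0(1.2)>0.25.$$

*Case $B_0\le0$.* By convexity, $p<1.2$.

- If $p\le1$, then $B\le-1.9+0.306<0$. Also $v^2\le3.41$, so $R\ge2.184-3.41\times0.464>0$.
- If $1\le p<1.2$, then $B\le B_0\le0$. By (8), $Q\le0.384$, so $R\ge1.678-3.484\times0.445>0$.

In either event $\Psi_1>0$, and hence $\Psi>0$.

*Case $B_0>0$.* By convexity, $p>1.17$. Put $s=p-1.17$, so that $0<s<1.83$ and $\rho=1.83-s$. By (8), $Q<0.3$. Hence
$$R\ge4.224-1.632p-0.408p^2-0.442\,(1.96+p^2)\ge0.28-3.63s-0.85s^2.$$
Expanding $B_0$ about $p=1.17$,
$$B\le B_0\le-0.108+11.995s+8.387s^2+0.656s^3+0.019s^4\le-0.1+12s+9.7s^2.$$
Furthermore,
$$\frac{\rho Y}{\Gamma}\le\frac{Y}{3(1+p)}\le\frac13\Big(0.136p+3.048+\frac{4.176}{1+p}\Big)\le1.72,$$
because the expression in parentheses decreases on $[0,3]$ and is less than $5.14$ at $p=1.17$. Combining these three estimates,
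$$\rho\Psi_1\ge(1.83-s)(0.28-3.63s-0.85s^2)-1.72\,(-0.1+12s+9.7s^2)\ge0.68-27.6s-14.7s^2.$$

If $\Psi_1\ge0$, we are done. Otherwise, (8) gives
$$Q\Psi_1\ge0.048\,(1.83-s)^2(0.68-27.6s-14.7s^2)\ge0.109-4.56s+2.5s^2+1.2s^3-0.71s^4.$$
Putting $\tau=s+0.07$ in (10) gives $\Psi_0\ge0.071+1.62s+10.7s^2+3.8s^3$. Therefore
$$\Psi\ge(0.18-2.94s+13.2s^2)+s^3(5-0.71s)>0,$$
since $2.94^2<4\times0.18\times13.2$ and $s<1.83$. ∎

**Lemma 4.** *For $E=5.31$, $\Psi<0$ at every point of $H$ where $F=1.2$.*

*Proof.* Here $\epsilon=1.62$ and $p=1.2+\delta$, with $\delta=0.068\,Q$. By (8), $Q<0.28$. So $\delta<0.02$ and $3.06+Q\le v^2\le3.39$. First,
$$\Psi_0=-0.0556416+2.25936\,\delta+11.08176\,\delta^2+3.8368\,\delta^3+0.136\,\delta^4\le-0.055+0.17\,Q.$$
Second,
$$R\le1.67808-0.44\,(3.06+Q)\le0.332-0.44\,Q.$$
Third, $B_0(1.2)>0.1$ and $B_0'(1.2)>12.4$, while the square bracket in $B$ exceeds $-0.24$. By convexity, $B\ge0.1+0.6\,Q$. Finally, $Y\ge11.12$ and $\Gamma\le11.88+4.02\,Q\le13.01$, so $Y/\Gamma\ge0.85$.

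Substituting in (9),
$$\Psi\le-0.055+0.417\,Q-0.95\,Q^2<0,$$
since $0.417^2<4\times0.055\times0.95$. ∎

### 4.4 The threshold

**There is no oval at $E=5.33$.** At a minimum of $F$ along such an oval, we would have $\dot F=0$ and $\ddot F\ge0$. This contradicts Lemma 3.

**There is an oval at $E=5.31$.** Suppose not. The set $K=\{\theta\in H:F\ge1.2\}$ is a compact neighborhood of G. It lies in the interior of $H$, because $F\le\frac12$ on $\partial H$. Its boundary is smooth, because $\Gamma>0$ there. The contact point given by Lemma 1 is therefore not a corner of $P_\xi$.

Along $P_\xi$ we have $F\le1.2$, with equality at the contact point. So $\dot F=0$ and $\ddot F\le0$ there. This contradicts Lemma 4.

Since $\mathcal E$ is closed, Lemma 2 now shows that
$$\mathcal E=[5,E_*]\qquad\text{with}\qquad5.31\le E_*<5.33.$$
This defines $E_*$.

## 5 Forbidden words above the threshold

A trajectory is *complete* if it is followed for all $t\in\mathbb R$. We will use two simple observations.

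(i) The closure of a bounded complete trajectory is a union of complete trajectories of the same energy. This follows from the boundedness of velocities and continuous dependence on initial conditions.

(ii) Suppose a closed convex region is bounded by trajectory segments of energy $E$ that meet at angles less than $\pi$. Then a complete trajectory of energy $E$ contained in the region cannot touch its boundary. Indeed, it cannot pass through a corner, since its velocity is nonzero. If it touched a side, it would be tangent to that side, and by uniqueness would follow it to a corner.

Observation (ii) applies to $S$, to $H$ and, when $E>E_*$, to every $P_\xi$.

**Lemma 5.** *For $E>E_*$, no complete trajectory is contained in $S$.*

*Proof.* Suppose there is one, and let $K$ be its closure. By (i) and (ii), $K$ lies in the interior of $S$.

We first show that $K\subset H$. Choose a point of $K$ at which $\max_j|\theta_j|$ is greatest. After applying a symmetry, this greatest value is $-\theta_3=2x/3$, so that $|u|\le x/3$. Since $x+|u|<2\pi$ in the interior of $S$, we get $|u|<\pi/2$ and $x<2\pi$. If $x>\pi$, then (3) gives $\ddot x>0$, although $x$ has a maximum there along a trajectory in $K$. Hence $x\le\pi$ and $K\subset H$.

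By (ii), $K$ lies in the interior of $H$. Lemma 1 now provides a curve $P_\xi$ that encloses $K$ and touches it, contradicting (ii). ∎

**Long runs of equal steps are forbidden.** Let $I\subset(E_*,\infty)$ be compact. We claim that there is $N\ge2$ such that no word with $N$ equal consecutive steps is allowed at any $E\in I$.

Suppose not. By §2, there are then trajectory segments, with energies in $I$, that remain in $S$ while crossing arbitrarily many consecutive spokes of G. Put the origin of time at a middle crossing of each segment.

Every third crossing is on the line $u=0$. By (3), $\ddot u=-\omega(t)\,u$ with $\omega\le3$. Sturm's comparison theorem shows that these crossings are at least $\pi/\sqrt3$ apart in time. The time intervals of the segments therefore exhaust $\mathbb R$. A convergent subsequence of initial conditions yields a complete trajectory in $S$ with energy in $I$. This contradicts Lemma 5 and proves the claim.

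**Word-complexity and entropy.** By (a), an allowed word is specified by its first letter and its steps $\pm1$. For $E\in I$, a block of $N$ steps has at most $2^N-2$ possible values. Hence $C_n(E)<3\times2^{n-1}$ for $n>N$, and
$$C_n(E)\le3\,(2^N-2)^{\lceil(n-1)/N\rceil},\qquad h(E)\le\frac1N\log(2^N-2)<\log2.$$
This proves (c), apart from the limit $E\downarrow E_*$, which is treated in §6.2.

## 6 Realizing symbol sequences

### 6.1 Convex channels

A bi-infinite repetition-free sequence $(s_i)$ determines, up to symmetry, a chain of closed cells $\Delta_i$. The cell $\Delta_i$ is entered through its side $e_i$, labeled $s_i$, and left through $e_{i+1}$. We call its third side its *base*.

The chain may revisit cells of the plane. We therefore glue separate copies of the $\Delta_i$ along the $e_i$, and give the resulting strip the JM metric. By §2, a maximal run of $j$ equal steps corresponds to a vertex of the strip that belongs to $j+2$ cells. All other vertices belong to two cells.

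A *channel* is a union of closed topological discs $\Omega_i\subset\Delta_i$ with piecewise smooth boundaries, such that:

- no $\Omega_i$ contains a vertex of the tiling;
- $\Omega_{i-1}$ and $\Omega_i$ meet $e_i$ in the same segment, which has the midpoint of $e_i$ in its interior;
- only finitely many pairs $(\Delta_i,\Omega_i)$ occur, up to symmetry.

The channel is *convex* if its corners have interior angles at most $\pi$ and its boundary arcs have nonnegative JM geodesic curvature toward the interior. Angles are the same in the JM and Euclidean metrics.

We use the following classical fact. In a compact connected Riemannian surface whose piecewise smooth boundary is convex in this sense, any two points are joined by a shortest path, and this path is a geodesic. See [13, 14] for smooth boundaries. The underlying reason applies equally at corners and at jumps of curvature: through each boundary point there is a geodesic that locally does not enter the interior.

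**Lemma 6.** *If a sequence has a convex channel at energy $E\ge5$, then it is the coincidence sequence of a trajectory of energy $E$.*

*Proof.* Join the midpoints of $e_{-n}$ and $e_n$ by a shortest path in $\Omega_{-n}\cup\dots\cup\Omega_{n-1}$. This path is a trajectory and avoids all vertices.

If it were tangent to a wall, it would lie in that wall, and could not leave $e_{-n}$ without meeting a vertex. So it is transversal to every wall it meets. In particular, it never meets a base. By (a), after entering $\Delta_i$ through $e_i$, it must leave through $e_{i+1}$. Its word is therefore $s_{-n}\cdots s_n$.

The part of the path in $\Omega_i$ is a shortest path in $\Omega_i$, with one end on $e_i$ and the other on $e_{i+1}$. There are finitely many shapes $\Omega_i$, and the speed lies between two positive constants. So the time spent in $\Omega_i$ also lies between two positive constants, independent of $i$ and $n$.

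Put $t=0$ at the crossing of $e_0$. Pass to a subsequence along which the initial conditions and all crossing times converge. The limiting complete trajectory traverses the $\Omega_i$ in order. It avoids vertices, so it does not lie in a wall, and its only meetings with walls are the crossings of the $e_i$. ∎

### 6.2 All repetition-free sequences occur up to the threshold

Let $5\le E\le E_*$, and place a translate of an oval around every vertex of the tiling. These translates are disjoint, since the oval lies in the interior of $H$. Given a repetition-free sequence, let $\Omega_i$ be $\Delta_i$ with the interiors of the three ovals at its vertices removed.

The boundary of the resulting channel consists of arcs of ovals and of walls. These are geodesics, and they meet at right angles. The channel is thus convex, and Lemma 6 proves (b). Choosing a sequence that contains every repetition-free word, we obtain a single trajectory whose word-complexity is exactly (1).

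**Just above the threshold.** Fix $m\ge1$. For $E$ close enough to $E_*$, there is a trajectory that stays $C^1$-close to an oval of energy $E_*$, and inside the interior of $H$, while crossing $m+3$ consecutive spokes.

Consider a sequence with at most $m$ equal consecutive steps. Each vertex of its strip belongs to at most $m+2$ cells. We may therefore cut off every vertex with a symmetric copy of a piece of this trajectory. This again gives a convex channel, so all such sequences are realized.

Among them are the sequences in which every $m$th step is opposite to its predecessor and the other steps are arbitrary. Hence $h(E)\ge(1-1/m)\log2$ for $E$ close to $E_*$. This completes the proof of (c). ∎

### 6.3 Exponential word-complexity in the band of global chaos

We now prove (d), for which ovals are no longer available. Let $5\le E\le5.6$, and take a repetition-free sequence without words $abca$. It has no three equal consecutive steps, so every vertex of its strip belongs to two, three or four cells.

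**A provisional channel.** Represent $\Delta_i$ as in (4), with its base on $u=0$. Take $\Omega_i$ to be the part with $\pi/3\le u\le2\pi/3$. It meets $e_i$ and $e_{i+1}$ in their middle thirds.

By (3), $\ddot u\le0$ on $u=\pi/3$ and $\ddot u\ge0$ on $u=2\pi/3$. Tangent trajectories therefore bend away from the channel, so these straight boundary pieces are convex.

Near a vertex belonging to two, three or four cells, the boundary has interior angle $2\pi/3$, $\pi$ or $4\pi/3$, respectively. Only the last case needs to be repaired.

**Replacing a reflex corner.** Place such a vertex at G, with its first two cells in the sectors $0\le u\le x$ and $u\ge|x|$. The other two cells are their mirror images in the spoke $u=-x$. In the first two cells, the boundary near G is the line $u=\pi/3$, with the channel above it. For $x\le\pi/2$, replace this line by the graph of
$$U(x)=\frac\pi3+\frac1k\log\cos\alpha,\qquad\alpha=\frac{k}{\sqrt3}\Big(\frac\pi2-x\Big),\qquad k=0.405.$$
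We continue the graph leftward until it meets the spoke $u=-x$, at $x=x_0$. In the other two cells we use its mirror image.

Since $\sqrt3\,U'=\tan\alpha$, the angle $\alpha$ is the Euclidean inclination of the graph. In particular, the graph joins the line tangentially at $x=\pi/2$. We record three values:

| $x$ | $\alpha$ | $U$ |
|---|---|---|
| $0$ | $0.3672\ldots$ | $0.8767\ldots$ |
| $-0.6684\ldots$ | $\pi/6$ | $0.6920\ldots$ |
| $-0.69$ | $0.5286\ldots$ | $0.6848\ldots$ |

As $U+x$ is increasing, we get $-0.69<x_0<-0.668$ and $\alpha(x_0)>\pi/6$. The new interior angle on the spoke is $2(2\pi/3-\alpha(x_0))<\pi$. Along the graph, $0.684\le U\le\pi/3$ and $0\le U'\le0.34$.

The modification only enlarges the channel, and keeps it away from vertices and bases. Modifications at the two ends of a base affect the disjoint ranges $x\le\pi/2$ and $x\ge3\pi/2$. So we still have a channel.

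**Convexity of the graph.** We must check that $\ddot u-U'\ddot x-U''\dot x^2\le0$ for a trajectory tangent to the graph. At a tangency, $\dot x^2=3W\cos^2\alpha$, while $U''=-k/(3\cos^2\alpha)$. Thus $-U''\dot x^2=kW$, and it suffices to treat $E=5.6$. By (2) and (3), the condition becomes
$$A(u)+(\sin u-0.81\cos u)\cos x-\sqrt3\tan\alpha\,\cos u\sin x\ge0\tag{11}$$
at $u=U(x)$, where
$$A(u)=\sin2u-0.405\cos2u-1.053.$$
The function $A$ is concave on $[0.684,\pi/3]$, with $A(0.684)>-0.16$, $A(0.875)>0.003$ and $A(\pi/3)>0.015$. Consequently, on this interval,
$$A(u)\ge\min(0,\ u-0.875).\tag{12}$$

*Suppose $0\le x\le\pi/2$.* Then $u\ge0.876$, so $A(u)\ge0$. Put $\eta=\pi/2-x$. Since $\alpha<0.368$, we have $\sqrt3\tan\alpha\le1.05\,k\eta\le0.426\,\eta$. So it is enough to show that
$$(\tan u-0.81)\sin\eta\ge0.426\,\eta\cos\eta.$$
If $\eta\le0.6$, then $u>1.02$ and $\tan u-0.81>0.7$, so this follows from $\tan\eta\ge\eta$. If $\eta\ge0.6$, it follows from $\sin\eta\ge1.14\,\eta\cos\eta$ and $\tan u-0.81>0.389$.

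*Suppose $x_0\le x\le0$.* Then $u\ge0.876-0.34|x|$, so (12) gives $A(u)\ge-0.34|x|$. The second term of (11) is nonnegative, because $\tan0.684>0.81$. In the third term, $\sqrt3\tan\alpha>0.665$, $\cos u>0.639$ and $-\sin x\ge0.92|x|$. This term is therefore at least $0.39|x|$, and (11) holds again.

The modified channel is convex, so the sequence is realized by Lemma 6.

**Counting words.** For $n\ge2$, an $n$-word of this kind is specified by its first letter, the sign of its first step, and an ordered partition of $n-1$ into runs of length one or two. There are $3\times2\times\mathrm{Fib}_n$ such words, and each extends to a bi-infinite sequence of the same kind. This proves (d). ∎

Any two of these words can be joined by inserting suitable runs of length one or two. So there is a single trajectory with word-complexity $6\,\mathrm{Fib}_n$ for $n\ge2$, and with entropy $\log\frac{1+\sqrt5}2$.

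## 7 Discussion

Among energies $E\ge5g$, the grammar proposed in [12] describes the three-rotor problem exactly when $E\le E_*$. This interval ends just below $5.33g$, the nominal lower edge of the band for which the grammar was proposed. Below the threshold, a choreography shields the triple coincidence, and trajectories can wind around it as often as a sequence demands. Above the threshold, winding is bounded and words are lost.

Two other points raised in [12] are also answered. Sequences from $5.33g\le E\le5.6g$ do not have the largest entropy among three-rotor sequences, since the greater value $\log2$ is attained at lower energies. Nor do the periodic sequences in this band follow from the no-repetition rule alone, since $\cdots123123\cdots$ is absent.

Our upper bounds apply to all trajectories without triple coincidences, and so to generic ones. Our lower bounds assert that suitable trajectories exist. Each allowed word is produced by an open set of initial conditions, so any trajectory that is dense in the energy surface contains all allowed words. We have neither assumed nor proved that dense trajectories exist.

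Several questions remain.

1. What is the shortest forbidden repetition-free word at a given $E>E_*$? The compactness argument of §5 does not give its length. The value $C_7=186=192-6$ reported in [12] at $E=5.5g$ is what one would get if precisely the six words $abcabca$ were forbidden, but we have not proved this.
2. Do the allowed words in the band define a subshift of finite type, with a longer memory than was conjectured?
3. Is $h(E)$ monotone for $E>E_*$, and is it positive at every finite energy above the band?
4. How far below $E=5g$ does the no-repetition rule persist?
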